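\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CO}{\mathbb{C}}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\ID}{\mathbb{I}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\uch}{\underline{\hat c}}
\newcommand{\WHC}{\widehat{C}}
\newcommand{\WHH}{\widehat{H}}
\newcommand{\WHP}{\widehat{P}}
\newcommand{\WHR}{\widehat{R}}
\newcommand{\zero}{\mathbf{0}}

\title[Effective Hamiltonians for a graph with a small core]{A Short Derivation of the Effective Hamiltonians for a Graph with a Small Compact Core}
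\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of C. Cacciapuoti on Schr\"odinger operators on a metric graph made of finitely many leads and a compact core of size $\varepsilon$. The theorem describes the resolvent as $\varepsilon\to0$ in terms of the zero modes of the core. We obtain the complete statement, including the zero modes which stay trapped in the core and the finer rates for the four blocks of the resolvent.

The argument consists of one spectral gap estimate, used twice, one integration by parts, and a count of powers of $\varepsilon$. It covers the resonant and non-resonant cases together and uses no formula for the resolvent.
\end{abstract}

\maketitle

\begin{footnotesize}
\emph{Keywords:} Metric graphs; shrinking edges; norm resolvent convergence; a priori estimates.

\emph{MSC 2020:} 81Q35; 47A10; 34B45.
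\end{footnotesize}

\section{Introduction}

Seen from a distance, a small network to which several long wires are attached is just a vertex. It is natural to ask which vertex conditions reproduce its effect on the wires, and how large the resulting error is.

C. Cacciapuoti \cite{cacciapuoti19} answered both questions for the following model, which is described in detail in Section \ref{s:2}.
\begin{itemize}
\item[(i)] A compact graph $\GG^{in}$ is contracted by a factor $\ve$. Its potential is multiplied by $\ve^{-2}$ and the Robin parts of its vertex conditions by $\ve^{-1}$.
\item[(ii)] At each of $N$ vertices of the contracted graph, one lead is attached with Kirchhoff conditions. The data on the leads are independent of $\ve$.
\end{itemize}
Let $H^\ve$ be the resulting Hamiltonian. Its limit is governed by the space $\KK$ of zero modes of the core with the leads removed. The values of these modes at the $N$ vertices form a subspace of $\CO^N$. The effective vertex conditions require the vector of boundary values on the leads to lie in this subspace, and the vector of derivatives to be orthogonal to it. Zero modes which vanish at all $N$ vertices remain trapped in the core and contribute a separate term to the resolvent.

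The purpose of this note is a short proof of this result, that is, of \cite[Th.s 2.12 and 2.13]{cacciapuoti19} and of their refinements \cite[Th.s 5.4 and 5.9]{cacciapuoti19} (we use the numbering of the arXiv version).

The original proof rests on two Kre\u{\i}n resolvent formulae. Their ingredients are expanded in eigenfunctions of the core, with the help of the Weyl law and of uniform bounds on the eigenfunctions. The most delicate step is the inversion, block by block, of an $N\times N$ matrix which degenerates as $\ve\to0$. We need none of these steps. We start from the exact solution $\psi$ of $(H^\ve-z)\psi=F$, whose norm is at most $\|F\|/|\Im z|$. Since the leads do not depend on $\ve$, this already bounds the values and derivatives of $\psi$ at their endpoints. When the core is dilated back to its original size, these bounds say that $\psi$ is almost a zero mode there. It follows that $\psi$ almost satisfies the effective vertex conditions, and hence is close to the solution of the effective problem. All the inequalities used are inequalities on fixed graphs, and $\ve$ enters only through the change of variables.

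The closest later work is that of D. Borisov \cite{borisov22}. For much more general operators he proves that suitable parts of the resolvent are analytic in $\ve$, and he recovers the convergence result of \cite{cacciapuoti19} at leading order. His Condition (A) excludes trapped zero modes. We share with \cite{borisov22} the dilation of the core (also used in \cite{cacciapuoti19}), the use of $H^2$ norms, and the derivation of the condition on the derivatives by integrating by parts against zero modes. G. Berkolaiko, Y. Latushkin, and S. Sukhtaiev \cite{BLS19} deduce convergence from an a priori $L^2\to L^\infty$ bound on the resolvent. They consider uniformly bounded potentials and $\ve$-independent vertex conditions, under a non-resonance condition which again rules out localization on the short edges. Our strategy is similar in spirit, but the trivial $L^2$ bound is enough for it. For what happens in the setting of \cite{BLS19} without the non-resonance condition, see \cite{BBK23,BBKR26,BCdV24}. To our knowledge, the only earlier proof of the full statement considered here is the original one.

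Potentials of the form $\ve^{-2}V(x/\ve)$ were treated on the line by Yu. Golovaty and R. Hryniv \cite{GH10}, and on star-graphs in \cite{EM13,golovaty22,manko12}. Trapped modes do not occur in those problems. The proof in \cite{GH10} runs in the direction opposite to ours: it starts from the solution of the limit problem and adds correctors to reach the domain of $H^\ve$. The description of the limit through the image of the zero modes under a trace map can be found in \cite{golovaty22}. Finally, splitting a function near a vertex into a zero mode and a remainder controlled by a spectral gap is a familiar device in the study of thin Neumann networks \cite{EP05,KZ01}. Thus the theorem and the individual tools are known, and our contribution is the argument which combines them.

Section \ref{s:2} sets up the model and states the theorems. Section \ref{s:3} contains the estimates on fixed graphs, and Section \ref{s:4} the change of variables. The proof is completed in Section \ref{s:5}.

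\subsection*{Index of notation}
\begin{itemize}
\item $H^\ve$, $\mathring H^{in}$, $\WHH^{out}$: the full, auxiliary, and effective Hamiltonians.
\item $\gamma w$, $\nu w$: values and sums of outgoing derivatives of $w$ at the connecting vertices of the core.
\item $\KK$, $\KK_0$: the zero modes of $\mathring H^{in}$, and those among them with $\gamma\varphi=0$.
\item $\WHP$, $\Lambda$: the orthogonal projections onto $\gamma\KK$ and $\KK_0$.
\end{itemize}

\section{Preliminaries and main result}\label{s:2}

\subsection{Basic notions and notation}
Our graphs have finitely many edges, each a segment or a half-line, and no isolated vertices. On a graph $\GG$ we put
\[
\HH:=\bigoplus_e L^2(e),\qquad \HH_2:=\bigoplus_e H^2(e),\qquad L\psi:=-\psi''+B\psi\quad(\psi\in\HH_2),
\]
where the potential $B$ is real and bounded. We write $\|\cdot\|$ for $L^2$ norms and $|\cdot|$ for Euclidean norms. Scalar products are linear in the second argument. For a vertex $v$, the vectors $\Psi(v)$ and $\Psi'(v)$ list the values and the outgoing derivatives of $\psi$ at the edge ends which meet in $v$. We consider vertex conditions
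\begin{equation}\label{vc}
P_v^\perp\Psi(v)=0,\qquad P_v\Psi'(v)=\Theta_vP_v\Psi(v),
\end{equation}
with $P_v$ an orthogonal projection, $P_v^\perp:=\ID-P_v$, and $\Theta_v$ self-adjoint in $\Ran P_v$. The Kirchhoff conditions (continuity, and vanishing sum of the outgoing derivatives) are of this form.

Besides the spectral theorem, we use three textbook facts. First, $L$ with conditions \eqref{vc} at every vertex is self-adjoint, and if $\GG$ is compact its spectrum consists of isolated eigenvalues of finite multiplicity. See \cite[Th.s 1.4.4 and 3.1.1]{BK13} and \cite{KS99}; a bounded real potential affects neither property. Second, the one-dimensional Sobolev inequalities, applied on each edge of a fixed graph, give
\begin{equation}\label{sob}
|\Psi(v)|+|\Psi'(v)|\le C\|\psi\|_{\HH_2},\qquad \|\psi\|_{\HH_2}\le C\big(\|\psi\|+\|L\psi\|\big)\qquad(\psi\in\HH_2).
\end{equation}
Third, integration by parts gives
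\begin{equation}\label{green}
(\phi,L\psi)-(L\phi,\psi)=\sum_v\big[(\Phi(v),\Psi'(v))-(\Phi'(v),\Psi(v))\big]\qquad(\phi,\psi\in\HH_2).
\end{equation}
If $\phi$ and $\psi$ both satisfy \eqref{vc} at $v$, the corresponding summand vanishes, since $\Theta_v$ is self-adjoint.

\subsection{The core and the leads}
Let $\GG^{in}$ be a compact graph with potential $B^{in}$ and with $N$ distinct marked vertices $v_1,\dots,v_N$, called \emph{connecting}. At each of the other vertices, called \emph{inner}, we fix a pair $(P_v^{in},\Theta_v^{in})$. Superscripts on $\HH$, $\HH_2$, and $L$ indicate the graph to which they refer. Let $D^{in}$ be the space of all $w\in\HH_2^{in}$ which satisfy \eqref{vc} at the inner vertices and are continuous at the connecting ones. Define $\gamma,\nu:D^{in}\to\CO^N$ by
\[
(\gamma w)_j:=w(v_j),\qquad (\nu w)_j:=\text{sum of the outgoing derivatives of $w$ at $v_j$}.
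\]

Let $\GG^{out}$ be a star-graph with $N$ edges, the \emph{leads}, and with potential $B^{out}$. Each lead is a segment or a half-line, with $x=0$ at the center. At the far end of each finite lead we fix a condition \eqref{vc}, and we call $D^{out}$ the space of all $u\in\HH_2^{out}$ satisfying these conditions. We put
\[
u(\zero):=(u_1(0),\dots,u_N(0)),\qquad u'(\zero):=(u_1'(0),\dots,u_N'(0)).
\]

\subsection{Full Hamiltonian}
For $0<\ve<1$, let $\GG^{in,\ve}:=\ve\GG^{in}$. The graph $\GG^\ve$ is formed by attaching the end $x=0$ of the $j$-th lead to the vertex $v_j$ of $\GG^{in,\ve}$, for $j=1,\dots,N$. Its $L^2$ space is
\begin{equation}\label{outin}
\HH^\ve=\HH^{out}\oplus\HH^{in,\ve}.
\end{equation}
The two copies of the core are related by the unitary map
\[
U^\ve:\HH^{in}\to\HH^{in,\ve},\qquad (U^\ve w)(x):=\ve^{-1/2}w(x/\ve).
\]

\begin{Definition}[Full Hamiltonian]
The self-adjoint operator $H^\ve$ in $\HH^\ve$ acts as $-\psi''+B^\ve\psi$, where $B^\ve=B^{out}$ on the leads and $B^\ve(x)=\ve^{-2}B^{in}(x/\ve)$ on $\GG^{in,\ve}$. Its vertex conditions are the fixed ones at the far ends of the leads, the Kirchhoff conditions at $v_1,\dots,v_N$, and \eqref{vc} with the pair $(P_v^{in},\ve^{-1}\Theta_v^{in})$ at each inner vertex.
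\end{Definition}

\subsection{Auxiliary Hamiltonian}

\begin{Definition}[Auxiliary Hamiltonian and zero modes]
Let $\mathring H^{in}$ be the self-adjoint restriction of $L^{in}$ to $\{w\in D^{in}\,|\,\nu w=0\}$. Put
\[
\KK:=\Ker\mathring H^{in},\qquad \KK_0:=\{\varphi\in\KK\,|\,\gamma\varphi=0\}.
\]
Let $\WHP$ be the orthogonal projection of $\CO^N$ onto $\gamma\KK$, let $\Lambda$ be the orthogonal projection of $\HH^{in}$ onto $\KK_0$, and let $\Lambda^\ve:=U^\ve\Lambda(U^\ve)^{-1}$.
\end{Definition}

As in \cite{cacciapuoti19}, we speak of the \emph{Generic Case} if $\KK=\{0\}$, and of the \emph{Non-Generic Case} otherwise. In the latter case the result of \cite{cacciapuoti19} is expressed through an orthonormal basis $\hat\varphi_1,\dots,\hat\varphi_m$ of $\KK$ and the quantities
\[
\hat\varphi_k^\ve:=U^\ve\hat\varphi_k,\qquad \uch_k:=\gamma\hat\varphi_k,\qquad \WHC:=\sum_{k=1}^m\uch_k(\uch_k,\cdot).
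\]
If $T:\KK\to\CO^N$ is the restriction of $\gamma$, then $\WHC=TT^*$, so $\Ran\WHC=\Ran T=\gamma\KK$. Hence $\WHP$ is the projection onto $\Ran\WHC$ used in \cite{cacciapuoti19}, and the restriction $\WHC_0$ of $\WHC$ to $\Ran\WHP$ is invertible in that space.

\subsection{Effective Hamiltonians}

\begin{Definition}[Effective Hamiltonians]
Let $\WHH^{out}$ be the self-adjoint restriction of $L^{out}$ to
\[
\big\{u\in D^{out}\,\big|\,\WHP^\perp u(\zero)=0,\ \WHP u'(\zero)=0\big\},
\]
and put $\WHR_z^{out}:=(\WHH^{out}-z)^{-1}$. Let $\mathring H^{out}$ be the restriction of $L^{out}$ to $\{u\in D^{out}\,|\,u(\zero)=0\}$.
\end{Definition}

Thus $\WHH^{out}=\mathring H^{out}$ whenever $\WHP=0$, and in particular in the Generic Case.

\subsection{Main result}
Fix $z\in\CO\backslash\RE$. Constants $C$ may depend on $z$ and on the data on $\GG^{in}$ and $\GG^{out}$, but not on $\ve$ or on the functions being estimated. The symbol $\OO(\ve^a)$ stands for an operator between $L^2$ spaces of norm at most $C\ve^a$ for all small $\ve$. Block matrices refer to \eqref{outin}.

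\begin{Theorem}[Cacciapuoti]\label{t:G}
In the Generic Case,
\[
(H^\ve-z)^{-1}=\begin{pmatrix}(\mathring H^{out}-z)^{-1}&0\\0&0\end{pmatrix}+\OO(\ve).
\]
\end{Theorem}

\begin{Theorem}[Cacciapuoti]\label{t:NG}
In the Non-Generic Case,
\begin{equation}\label{main}
(H^\ve-z)^{-1}=\begin{pmatrix}(\WHH^{out}-z)^{-1}&0\\0&-z^{-1}\Lambda^\ve\end{pmatrix}+\OO(\ve^{1/2}),
\end{equation}
and the following statements hold.
\begin{itemize}
\item[(i)] If $\WHC\neq0$, then
\begin{equation}\label{Lambda}
\Lambda^\ve=\sum_{k,k'=1}^m\big(\delta_{k,k'}-(\uch_k,\WHC_0^{-1}\uch_{k'})\big)\,\hat\varphi_k^\ve(\hat\varphi_{k'}^\ve,\cdot).
\end{equation}
\item[(ii)] If $\WHC=0$, then $\WHH^{out}=\mathring H^{out}$, $\Lambda^\ve=\sum_{k=1}^m\hat\varphi_k^\ve(\hat\varphi_k^\ve,\cdot)$, and the remainder in \eqref{main} is $\OO(\ve)$.
\item[(iii)] If $\uch_1,\dots,\uch_m$ are linearly independent, then $\Lambda^\ve=0$, that is, all the coefficients in \eqref{Lambda} vanish.
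\end{itemize}
\end{Theorem}

Separate rates for the four blocks are given in Th. \ref{t:fine}.

\section{Estimates on fixed graphs}\label{s:3}

Nothing in this section depends on $\ve$. The first lemma says that a function which almost solves a homogeneous boundary value problem is close to an exact solution.

\begin{Lemma}\label{l:gap}
On a graph $\GG$, let $D\subseteq\HH_2$ be a subspace and $\beta:D\to\CO^N$ a linear map such that the restriction $H$ of $L$ to $\Ker\beta$ is self-adjoint. Suppose that $\la\in\CO$ is not an accumulation point of $\sigma(H)$. Then for every $\psi\in D$ there is $\varphi\in\Ker(H-\la)$ with
\[
\|\psi-\varphi\|_{\HH_2}\le C\big(\|(L-\la)\psi\|+|\beta\psi|\big),
\]
where $C$ does not depend on $\psi$.
\end{Lemma}

\begin{proof}
Fix a linear right inverse $E:\Ran\beta\to D$ of $\beta$. Since $\Ran\beta$ is finite dimensional, $\|E\beta\psi\|_{\HH_2}\le C|\beta\psi|$. The function $\psi-E\beta\psi$ belongs to the domain of $H$, so we can write
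\[
\psi=\varphi+\chi+E\beta\psi,
\]
with $\varphi\in\Ker(H-\la)$ and with $\chi$ in the domain of $H$ and orthogonal to $\Ker(H-\la)$. As $\la$ has positive distance from $\sigma(H)\backslash\{\la\}$, the spectral theorem gives $\|\chi\|\le C\|(L-\la)\chi\|$. By \eqref{sob},
\[
\|\chi\|_{\HH_2}\le C\|(L-\la)\chi\|=C\|(L-\la)(\psi-E\beta\psi)\|\le C\big(\|(L-\la)\psi\|+|\beta\psi|\big).\qedhere
\]
\end{proof}

We apply the lemma once on the leads and once on the core.

\begin{Lemma}\label{l:out}
If $u\in D^{out}$ and $(L^{out}-z)u=f$, then
\[
\|u-\WHR_z^{out}f\|_{\HH_2}\le C\big(|\WHP^\perp u(\zero)|+|\WHP u'(\zero)|\big).
\]
\end{Lemma}

\begin{proof}
Use Lemma \ref{l:gap} with $D=D^{out}$, $\beta u=\WHP^\perp u(\zero)+\WHP u'(\zero)$, and $\la=z$. Then $H=\WHH^{out}$ and $\Ker(H-z)=\{0\}$. The function $\psi=u-\WHR_z^{out}f$ satisfies $(L^{out}-z)\psi=0$ and $\beta\psi=\beta u$.
\end{proof}

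\begin{Lemma}\label{l:in}
Every $w\in D^{in}$ satisfies $\Lambda L^{in}w=0$ and
\begin{align}
|\WHP\nu w|&\le C\|L^{in}w\|,\label{in1}\\
|\WHP^\perp\gamma w|&\le C\big(\|L^{in}w\|+|\nu w|\big),\label{in2}\\
\|w-\Lambda w\|&\le C\big(\|L^{in}w\|+|\nu w|+|\WHP\gamma w|\big).\label{in3}
\end{align}
\end{Lemma}

\begin{proof}
The map $\gamma$ vanishes on $\KK_0$ and is a bijection between the finite dimensional spaces $\KK\ominus\KK_0$ and $\Ran\WHP$. Hence
\begin{equation}\label{fd}
\|\varphi-\Lambda\varphi\|\le C|\gamma\varphi|\qquad(\varphi\in\KK).
\end{equation}
For $\varphi\in\KK$ we have $L^{in}\varphi=0$ and $\nu\varphi=0$, so \eqref{green} reduces to
\[
(\varphi,L^{in}w)=(\gamma\varphi,\nu w).
\]
Letting $\varphi$ range over $\KK_0$, we get $\Lambda L^{in}w=0$. Choosing $\varphi\in\KK\ominus\KK_0$ with $\gamma\varphi=\WHP\nu w$, we get $|\WHP\nu w|^2\le\|\varphi\|\,\|L^{in}w\|\le C|\WHP\nu w|\,\|L^{in}w\|$, which proves \eqref{in1}.

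Next, Lemma \ref{l:gap} with $D=D^{in}$, $\beta=\nu$, and $\la=0$ gives $w=\varphi+r$ with $\varphi\in\KK$ and, by \eqref{sob},
\[
\|r\|+|\gamma r|\le C\big(\|L^{in}w\|+|\nu w|\big).
\]
Since $\gamma\varphi\in\Ran\WHP$, we have $\WHP^\perp\gamma w=\WHP^\perp\gamma r$ and $\gamma\varphi=\WHP\gamma w-\WHP\gamma r$. The first identity proves \eqref{in2}. The second proves \eqref{in3}, because $\|w-\Lambda w\|\le C|\gamma\varphi|+\|r\|$ by \eqref{fd}.
\end{proof}

\section{Scale invariance}\label{s:4}

Given $f\in\HH^{out}$ and $g\in\HH^{in}$, define the $\ve$-dependent functions $u\in\HH^{out}$ and $w\in\HH^{in}$ by
\begin{equation}\label{uw}
(u,U^\ve w):=(H^\ve-z)^{-1}(f,U^\ve g).
\end{equation}
Since $H^\ve$ is self-adjoint and $U^\ve$ is unitary,
\begin{equation}\label{apriori}
\|u\|^2+\|w\|^2\le|\Im z|^{-2}\big(\|f\|^2+\|g\|^2\big).
\end{equation}
The map $U^\ve$ multiplies vertex values by $\ve^{-1/2}$ and vertex derivatives by $\ve^{-3/2}$. It therefore turns the conditions given by $(P_v^{in},\Theta_v^{in})$ into those given by $(P_v^{in},\ve^{-1}\Theta_v^{in})$. Thus $u\in D^{out}$ and $w\in D^{in}$. The differential equations on the edges become
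\begin{equation}\label{eqs}
(L^{out}-z)u=f,\qquad L^{in}w=\ve^2(g+zw),
\end{equation}
and the Kirchhoff conditions at the connecting vertices become
\begin{equation}\label{match}
\gamma w=\ve^{1/2}u(\zero),\qquad \nu w=-\ve^{3/2}u'(\zero).
\end{equation}

\section{Proof of Theorems \ref{t:G} and \ref{t:NG}}\label{s:5}

It remains to insert \eqref{eqs} and \eqref{match} into the lemmas of Section \ref{s:3}. To treat all cases at once, put
\[
\eta:=\begin{cases}\ve^{1/2}&\text{if }\WHP\neq0,\\ \ve^{3/2}&\text{if }\WHP=0.\end{cases}
\]
The next statement contains \cite[Th.s 5.4 and 5.9]{cacciapuoti19}.

\begin{Theorem}\label{t:fine}
In both the Generic and the Non-Generic Case,
\[
(H^\ve-z)^{-1}=\begin{pmatrix}\WHR_z^{out}+\OO(\ve)&\OO(\eta)\\ \OO(\eta)&-z^{-1}\Lambda^\ve+\OO(\eta^2+\ve^2)\end{pmatrix}.
\]
\end{Theorem}

\begin{proof}
With $u$ and $w$ as in \eqref{uw}, we estimate the two errors
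\[
X:=\|u-\WHR_z^{out}f\|_{\HH_2},\qquad Y:=\|w+z^{-1}\Lambda g\|
\]
in terms of $a:=\|f\|+\|u\|$ and $b:=\|g\|+\|w\|$. By \eqref{sob} and \eqref{eqs}, $|u(\zero)|+|u'(\zero)|\le Ca$. Hence \eqref{eqs} and \eqref{match} give
\begin{equation}\label{small}
\|L^{in}w\|\le C\ve^2b,\qquad |\nu w|\le C\ve^{3/2}a,\qquad |\WHP\gamma w|\le C\eta a.
\end{equation}
From \eqref{match}, \eqref{in2}, and \eqref{in1} we then obtain
\begin{align}
|\WHP^\perp u(\zero)|&=\ve^{-1/2}|\WHP^\perp\gamma w|\le C(\ve a+\ve^{3/2}b),\label{bc1}\\
|\WHP u'(\zero)|&=\ve^{-3/2}|\WHP\nu w|\le C\eta b.\label{bc2}
\end{align}
In \eqref{bc2} and in the last bound of \eqref{small} the computation produces the factor $\ve^{1/2}$. We may write $\eta$ instead because the left-hand sides vanish when $\WHP=0$.

The identity $\Lambda L^{in}w=0$ and \eqref{eqs} give $\Lambda w=-z^{-1}\Lambda g$, so that $Y=\|w-\Lambda w\|$. Now insert \eqref{bc1} and \eqref{bc2} into Lemma \ref{l:out}, and \eqref{small} into \eqref{in3}. Since $\ve^{3/2}\le\eta$,
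\begin{equation}\label{key}
X\le C(\ve a+\eta b),\qquad Y\le C(\eta a+\ve^2b).
\end{equation}
By \eqref{apriori}, $a+b\le C(\|f\|+\|g\|)$, so the total remainder is $\OO(\ve+\eta)$. This is already the bound required in Th.s \ref{t:G} and \ref{t:NG}. To separate the blocks, we read \eqref{key} one column at a time.

If $g=0$, then $b=\|w\|=Y\le C\eta\|f\|$. Hence $X\le C(\ve+\eta^2)\|f\|\le C\ve\|f\|$.

If $f=0$, then $a=\|u\|\le X$, so $X\le C(\ve X+\eta\|g\|)$. For small $\ve$ this yields $a\le X\le C\eta\|g\|$. Hence $Y\le C(\eta^2+\ve^2)\|g\|$.

Since $U^\ve$ is unitary, these are the four asserted bounds.
\end{proof}

\begin{proof}[{\bf Proof of Th. \ref{t:G}}]
If $\KK=\{0\}$, then $\WHP=0$ and $\Lambda=0$. Apply Th. \ref{t:fine} with $\eta=\ve^{3/2}$ and $\WHH^{out}=\mathring H^{out}$.
\end{proof}

\begin{proof}[{\bf Proof of Th. \ref{t:NG}}]
Expansion \eqref{main} follows from Th. \ref{t:fine}, because $\eta\le\ve^{1/2}$. For the other claims, recall that $\WHC=TT^*$ and $\Ker T=\KK_0$.

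(i) The operator $T^*\WHC_0^{-1}T$ in $\KK$ vanishes on $\KK_0$. It fixes every vector $T^*q$ with $q\in\Ran T$, and these vectors make up $\Ran T^*=\KK\ominus\KK_0$. Hence $\Lambda=\ID-T^*\WHC_0^{-1}T$ on $\KK$. Taking matrix elements in the basis $\{\hat\varphi_k\}$ gives \eqref{Lambda}.

(ii) If $\WHC=0$, then $T=0$. Thus $\KK_0=\KK$, $\WHP=0$, and Th. \ref{t:fine} applies with $\eta=\ve^{3/2}$.

(iii) If the vectors $\uch_k=T\hat\varphi_k$ are linearly independent, then $\KK_0=\{0\}$.
\end{proof}

\begin{Remark}
If $\WHP\neq0$, the exponent $1/2$ in \eqref{main} cannot be improved. Choose $u_0$ in the domain of $\WHH^{out}$ with $u_0(\zero)\neq0$, and take $f=(\WHH^{out}-z)u_0$ and $g=0$. Then $u(\zero)\to u_0(\zero)$, since $X\to0$. On the other hand, \eqref{match}, \eqref{sob}, and \eqref{eqs} give $\ve^{1/2}|u(\zero)|=|\gamma w|\le C\|w\|$. So, for small $\ve$, the lower left block of the resolvent has norm at least $c\,\ve^{1/2}$ with $c>0$.
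\end{Remark}

\begin{Remark}
We did not need $B^{out}$ to have compact support, as is assumed in \cite{cacciapuoti19}. Nor did we use the shape of $\GG^{out}$. The proof is unchanged if the far ends of the leads belong to an arbitrary fixed graph with finitely many edges, a bounded real potential, and vertex conditions \eqref{vc}. One only has to include these conditions in the definition of $D^{out}$.
\end{Remark}

\end{document}
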